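\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Qed{\hfill$\square$\medskip}
\def\per{\operatorname{per}}
\def\mc{\mathcal}
\def\m{\mathbb}

\begin{document}
\title{Strata of abelian differentials contain no complete bi-algebraic subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a curve which is algebraic in period coordinates leaves every compact subset of a projectivized stratum of holomorphic differentials. It follows that, in every genus and for every signature, no complete subvariety of positive dimension is linear, or more generally bi-algebraic. Whether a complete curve with transcendental periods exists remains open.

\noindent 2020 MSC: 14H15, 32G15, 30F30.
\end{abstract}

\section{Introduction}

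Let $\mc P$ be the moduli space of curves of genus $g\geq 2$ together with a differential, up to scalars, whose zeros have prescribed orders. It is an open problem whether $\mc P$ can contain a complete curve; see \cite{CY}, \cite{Mu}. The answer is negative in the following situations:
\begin{itemize}
\item the differentials are strictly meromorphic (Chen \cite{Ch1});
\item the differentials are holomorphic and are not taken up to scalars (Gendron \cite{Ge}, with an algebraic proof by Chen \cite{Ch2});
\item the differentials are holomorphic and $g\leq 5$ (Mullane \cite{Mu}).
\end{itemize}

From now on the differentials are holomorphic. Their periods give a local biholomorphism
$$\per:\mc T\longrightarrow\m P(H)$$
from the space $\mc T$ of marked differentials to a projective space. So there are two notions of algebraicity, one from $\mc P$ and one from $\m P(H).$ Following Klingler and Lerer \cite{KL}, a subvariety of $\mc P$ is \emph{bi-algebraic} if it is algebraic in both senses. There are three increasingly general sources of examples:

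\smallskip
\noindent a) subvarieties cut out by real linear equations in the periods, such as Teichm\"uller curves;\\
b) subvarieties cut out by complex linear equations, such as the Deligne--Mostow families, cf.\ \cite{Mo2};\\
c) subvarieties cut out by equations of higher degree, constructed by Deroin and Matheus \cite{DM}.
\smallskip

\noindent It is classical that those in a) are never complete, because the action of ${\rm SL}_2(\m R)$ shrinks any given saddle connection. This action does not in general preserve those in b) and c).

In this paper we exclude all bi-algebraic subvarieties, with no restriction on the genus or on the zeros. We do not settle the problem for arbitrary curves. Our main result needs no algebraicity in $\mc P$ at all.

\begin{theorem}\label{main}
Let $Z\subset\m P(H)$ be an irreducible algebraic curve and let $L$ be an irreducible component of $\per^{-1}(Z).$ Then the image of $L$ in $\mc P$ is not relatively compact.
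\end{theorem}

\begin{corollary}\label{cor}
Let $V\subset\mc P$ be an irreducible complete subvariety of dimension $d\geq 1,$ and let $\widetilde V$ be an irreducible component of its preimage in $\mc T.$ Then the Zariski closure of $\per(\widetilde V)$ has dimension at least $d+1.$ In particular $V$ is not bi-algebraic, and so it is not linear.
\end{corollary}
\noindent{\bf Proof :}\\
Suppose that the Zariski closure $Y$ has dimension $d.$ Then $\widetilde V$ is an irreducible component of $\per^{-1}(Y).$ Take a point $x\in\widetilde V$ lying on no other component, and an irreducible curve $Z\subset Y$ through $\per(x).$ A component $L$ of $\per^{-1}(Z)$ through $x$ is contained in $\widetilde V$ near $x,$ hence everywhere. Its image lies in the compact set $V,$ against Theorem \ref{main}.\Qed

The proof of Theorem \ref{main} shows first that a relatively compact $L$ must cover a whole component of the part of $Z$ where the area is positive. It then rules out each possible boundary of this component.

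Two of the ideas come from earlier work. The use of a maximum principle on strata is due to Gendron \cite{Ge}, and we take its algebraic form, the positivity of the tautological bundle, from Chen \cite{Ch1}, \cite{Ch2}. The recognition of Teichm\"uller discs by extremal Hodge curvature goes back to Forni \cite{Fo} and M\"oller \cite{Mo1}. The limit arguments are rescalings of Brody--Zalcman type.

\bigskip
\noindent{\bf Notation}

We work over the complex numbers. Fix integers $m_1,\ldots,m_n\geq 0$ with sum $2g-2,$ and a closed oriented surface $S$ of genus $g$ with a set $\Sigma$ of $n$ ordered points. Let $T_{g,n}$ be the Teichm\"uller space of $(S,\Sigma)$ and $\Gamma$ its pure mapping class group. We denote by $\mc T\subset T_{g,n}$ the closed complex submanifold of points $(X,p_1,\ldots,p_n)$ such that $\sum m_ip_i$ is the divisor of a holomorphic differential $\omega.$ This differential is unique up to scalars, and $\mc P=\mc T/\Gamma.$

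Put $H=H^1(S,\Sigma;\m C).$ The map $\per$ sends a point of $\mc T$ to the line spanned by the class of $\omega.$ It is a $\Gamma$-equivariant local biholomorphism \cite{Ve}. The \emph{area} is the $\Gamma$-invariant Hermitian form
$$A(\alpha)=\frac{i}{2}\int_S\alpha\wedge\overline\alpha,\qquad\alpha\in H.$$
It is positive on the lines in $\per(\mc T).$ Finally, $D(z,r)\subset\m C$ is the open disc of centre $z$ and radius $r,$ and $D=D(0,1).$

\section{Holomorphic discs in a stratum}

We use two facts about $T_{g,n}.$
\begin{itemize}
\item The Teichm\"uller metric is complete and equals the Kobayashi metric (\cite{Ro}, \cite[Chapter 7]{Ga}). Thus holomorphic maps $D\to T_{g,n}$ do not increase distances, and the derivative at $0$ of such a map is represented by a Beltrami differential $\mu$ with $\|\mu\|_\infty\leq 1.$
\item There is a continuous plurisubharmonic function $\psi<0$ on $T_{g,n}$ such that $\{\psi\leq c\}$ is compact for all $c<0$ (Krushkal \cite{Kr}).
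\end{itemize}
We call a subset of $\mc T$ \emph{bounded} if its image in $\mc P$ is relatively compact. A map is bounded if its image is.

\begin{lemma}\label{normal}
Let $h_j:D(0,R_j)\to\mc T$ be holomorphic maps with $R_j\to 1,$ all with values in one bounded set. After passing to a subsequence, there are $\gamma_j\in\Gamma$ such that $\gamma_jh_j$ converges locally uniformly to a bounded holomorphic map $D\to\mc T.$
\end{lemma}
\noindent{\bf Proof :}\\
Choose the subsequence and the $\gamma_j$ so that $\gamma_jh_j(0)$ converges. The maps are equicontinuous for the Teichm\"uller metric, whose closed balls are compact. Now apply the Arzel\`a--Ascoli theorem, and note that $\mc T$ is closed in $T_{g,n}.$\Qed

\begin{lemma}\label{potential}
There is a smooth $\Gamma$-invariant real function $\varphi$ of the marked differential $\omega$ such that:

\noindent {\rm a)} $\varphi(c\omega)=\varphi(\omega)-\log|c|^2$ for $c\in\m C^*;$

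\noindent {\rm b)} $\varphi$ is subharmonic along every holomorphic disc of differentials, and it is harmonic on an open set only if the induced disc in $\mc T$ is constant;

\noindent {\rm c)} the function $u=\varphi+\log A$ on $\mc T$ is bounded on bounded sets.
\end{lemma}
\noindent{\bf Proof :}\\
Let $\eta$ be the line bundle on the stack $\mc P$ with fibre $\m C\omega.$ We recall from \cite{Ch1} why it is positive. On the universal curve $f,$ with disjoint sections $P_i,$ one has
$$K_f\equiv f^*\eta+\sum m_iP_i.$$
Restricting to $P_i$ gives $f_*(P_i^2)=-\eta/(m_i+1).$ Hence, in the rational Picard group,
$$\kappa_1=f_*\Big(\big(K_f+\sum P_i\big)^2\Big)=(2g-2+n)\,\eta.$$
The class $\kappa_1$ is ample on $\overline M_{g,n}$ \cite{Co}. So for some $k>0$ there are sections of $\eta^k,$ without common zeros, which define a map $\mc T\to\m P^N$ with discrete fibres. They correspond to $\Gamma$-invariant holomorphic functions $f_0,\ldots,f_N$ of $\omega,$ homogeneous of degree $-k.$ Take
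$$\varphi=\frac1k\log\sum|f_i|^2.$$
Then a) is clear. The Laplacian of $\varphi$ along a disc is a positive multiple of the pullback of the Fubini--Study form, which gives b). The function $u$ is continuous and descends to $\mc P,$ which gives c).\Qed

Let $h:D\to\mc T$ be holomorphic, and choose differentials $\omega_\zeta$ representing $h(\zeta)$ and depending holomorphically on $\zeta.$ We define
$$G(h)=\frac{1}{2\pi}\int_0^{2\pi}\varphi\big(\omega_{e^{i\theta}/2}\big)\,d\theta-\varphi(\omega_0),
\qquad
\Theta_h=-\frac{\partial^2}{\partial\zeta\,\partial\overline\zeta}\log A(\omega_\zeta).$$
Both are independent of the choice of $\omega_\zeta.$ They are $\Gamma$-invariant, and continuous under locally uniform convergence of $h.$ By Lemma \ref{potential} we have $G(h)\geq 0,$ with equality only if $h$ is constant.

\begin{lemma}\label{schwarz}
One has $\Theta_h\leq(1-|\zeta|^2)^{-2}.$ If equality holds everywhere, then $h$ is not bounded.
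\end{lemma}
\noindent{\bf Proof :}\\
Composing with an automorphism of $D,$ we may work at $\zeta=0.$ Put $\omega=\omega_0,$ and let $\alpha\in H^1(S;\m C)$ be the derivative of the class of $\omega_\zeta.$ Rescale $\omega_\zeta$ so that $A(\omega)=1$ and $\alpha$ is orthogonal to $\omega$ for $A.$ With the $L^2$ norm for which $\|\omega\|=1,$ we have
$$\Theta_h(0)=-A(\alpha)=\|\alpha^{0,1}\|^2-\|\alpha^{1,0}\|^2.$$
Let $\mu$ represent $h'(0),$ with $\|\mu\|_\infty\leq 1.$ The first variation formula says that $\int\alpha\wedge\theta=\int\mu\omega\wedge\theta$ for every holomorphic form $\theta.$ In other words, $\alpha^{0,1}$ is the orthogonal projection of $\mu\omega$ to the antiholomorphic forms. Therefore
$$\Theta_h(0)\leq\|\mu\omega\|^2\leq 1.$$
In case of equality, $\mu\omega=\overline\theta$ with $\theta$ holomorphic and $|\theta|=|\omega|.$ Then $\theta/\omega$ is constant, and $\mu$ is a multiple of $\overline\omega/\omega.$ So $h'(0)$ is tangent to the Teichm\"uller disc formed by the flat surfaces $\omega+\tau\overline\omega,$ $\tau\in D.$

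The Teichm\"uller discs foliate $\mc T.$ If equality holds everywhere, then $h$ lies in one leaf. Hence $h(\zeta)$ is the surface $\omega+\tau(\zeta)\overline\omega,$ where $\tau:D\to D$ is holomorphic and $\tau(0)=0.$ This surface has area $1-|\tau|^2,$ so $|\tau'(0)|^2=\Theta_h(0)=1.$ By the Schwarz lemma $\tau$ is onto.

Take a saddle connection of $\omega,$ with period $c.$ For $\tau=-sc/\overline c$ and $0<s<1,$ its length divided by the square root of the area is
$$|c|\,\frac{1-s}{\sqrt{1-s^2}}.$$
This tends to $0$ as $s\to 1.$ On a bounded set such normalized lengths have a positive lower bound, so $h$ is not bounded.\Qed

The last lemma is a standard doubling inequality.

\begin{lemma}\label{doubling}
Let $\mc F$ be a finite-dimensional space of holomorphic functions on a neighbourhood of $\overline{D(0,4)}.$ There is a constant $M$ such that
$$\sup_{D(z,2r)}|f|\leq M\sup_{D(z,r/2)}|f|$$
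for all $f\in\mc F,$ $z\in D$ and $0<r\leq 1.$
\end{lemma}
\noindent{\bf Proof :}\\
For polynomials of bounded degree, the inequality follows from an affine change of variable and the equivalence of norms in finite dimension.

Suppose that there are $f_j\in\mc F$ which require constants $M_j\to\infty.$ After scaling, we may assume that $f_j\to f\neq 0.$ Choose $3<s<4$ such that $f$ has no zero of modulus $s.$ Write $f_j=P_je_j,$ where $P_j$ is the monic polynomial formed from the zeros of $f_j$ in $D(0,s).$ By Hurwitz's theorem the degree of $P_j$ is bounded, and $e_j$ converges uniformly on $\overline{D(0,s)}$ to a function without zeros. So the $M_j$ can be taken bounded, a contradiction.\Qed

\section{Proof of Theorem \ref{main}}

Assume that $L$ is bounded. Let $\nu:C\to\m P(H)$ be the normalization of $Z.$ The normalization of $L$ is a connected component $N$ of the fibre product $C\times_{\m P(H)}\mc T.$ It comes with maps
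$$\pi:N\longrightarrow C,\qquad h:N\longrightarrow\mc T,\qquad \per\circ\,h=\nu\circ\pi.$$
Here $\pi$ is a local biholomorphism and $h$ is bounded.

Locally on $C$ we lift $\nu$ to a holomorphic map $v$ with values in $H\setminus\{0\}.$ The function $A(v)$ is real analytic, and its sign does not depend on the lift. Let $C^+\subset C$ be the open set where it is positive. Then $\pi(N)\subset C^+.$\\

\noindent{\bf Step 1}\\
We show that $\pi$ is a covering map onto a connected component of $C^+.$

Fix a point of $C^+,$ and choose a coordinate $z$ centred there and a lift $v,$ both defined on a neighbourhood of $\overline{D(0,4)}.$ We may assume that
$$0<a\leq A(v)\leq b$$
on this disc. For $p\in\pi^{-1}(D),$ let $\varphi(p)$ be the value of $\varphi$ on the differential which represents $h(p)$ and has class $v(\pi(p)).$ By Lemma \ref{potential} c), the function $\varphi$ is bounded on $\pi^{-1}(D).$

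Let $r(p)$ be the largest $r\leq 1$ such that $\pi$ has a holomorphic section $\sigma_p$ over $D(\pi(p),r)$ passing through $p.$ Such sections are unique. Define $h_p:D\to\mc T$ by
$$h_p(\zeta)=h\circ\sigma_p\big(\pi(p)+r(p)\zeta\big).$$
We claim that there is $c>0$ such that
\begin{equation}\label{gain}
G(h_p)\geq c\quad\text{whenever }r(p)<1.
\end{equation}

Otherwise there are points $p_j$ with $r_j=r(p_j)<1$ and $G(h_{p_j})\to 0.$ By Lemma \ref{normal}, we may assume that $\gamma_jh_{p_j}$ converges. The limit has $G=0,$ so it is a constant $x\in\mc T.$ Write $\per(x)=[\omega]$ and put
$$w_j(\zeta)=\gamma_jv\big(\pi(p_j)+r_j\zeta\big),\qquad|\zeta|<2.$$
Since $A$ is $\Gamma$-invariant, $a\leq A(w_j)\leq b.$

On $|\zeta|\leq 1/2$ the lines $[w_j]$ converge uniformly to $[\omega].$ As $A(\omega)>0$ and $A(w_j)\leq b,$ the $w_j$ are uniformly bounded there. The coordinates of $\gamma_jv$ lie in the span of the coordinates of $v.$ So Lemma \ref{doubling} shows that the $w_j$ are uniformly bounded on $|\zeta|<2.$

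Pass to a subsequence converging to a holomorphic map $w.$ This map is proportional to $\omega$ near $0,$ hence everywhere. It has no zeros, because $A(w)\geq a.$ Therefore $[w_j]\to[\omega]$ uniformly on $|\zeta|\leq 3/2.$ For large $j$ we can compose $[w_j]$ with the local inverse of $\per$ at $x,$ and then with $\gamma_j^{-1}.$ This gives a section of $\pi$ through $p_j$ over the disc of radius $3r_j/2.$ That contradicts the definition of $r_j,$ and proves \eqref{gain}.

Now choose an integer $\ell\geq 1$ such that $\ell c$ exceeds the oscillation of $\varphi$ on $\pi^{-1}(D).$ Put $\varepsilon=\frac12(2/3)^\ell.$ Suppose that $p_0$ satisfies $|\pi(p_0)|<1/2$ and $r(p_0)<\varepsilon.$ We construct points $p_1,\ldots,p_\ell$ in turn. Given $p_i,$ inequality \eqref{gain} provides a point $p_{i+1}$ in the image of $\sigma_{p_i}$ with
$$|\pi(p_{i+1})-\pi(p_i)|=\tfrac12r(p_i),\qquad\varphi(p_{i+1})\geq\varphi(p_i)+c.$$
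We have $r(p_{i+1})\leq\frac32r(p_i),$ since otherwise $\sigma_{p_{i+1}}$ would extend $\sigma_{p_i}$ to a larger concentric disc. By the choice of $\varepsilon,$ all these points lie over $D$ and have $r<1,$ so the construction can be carried out. But then $\varphi(p_\ell)\geq\varphi(p_0)+\ell c,$ which is impossible.

Hence $r(p)\geq\varepsilon$ for every $p$ over $D(0,1/2).$ It follows that $D(0,\varepsilon/2)$ is evenly covered, possibly with no sheets. As $N$ is connected, $\pi$ is a covering of a component $\Omega$ of $C^+.$ Note that $A(v)=0$ on $\partial\Omega.$\\

\noindent{\bf Step 2}\\
We show that $\partial\Omega$ is finite.

The function $A(v)$ is real analytic and not identically zero, and $C$ is compact. So, with finitely many exceptions, each zero of $A(v)$ has a neighbourhood with a holomorphic coordinate $z$ centred there in which
$$A(v)=(\operatorname{Im}z)^k\,e(z).$$
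Here $k\geq 1,$ and $e$ is real analytic without zeros. Suppose that such a point lies in $\partial\Omega.$ Replacing $z$ by $-z$ if necessary, $\Omega$ contains a half-disc $\{|z|<\delta,\ \operatorname{Im}z>0\}.$ By Step 1, $\pi$ has a section $\sigma$ over it.

Consider the maps
$$h_j(\zeta)=h\circ\sigma\left(\frac{i}{j}\cdot\frac{1+\zeta}{1-\zeta}\right).$$
They are defined on discs $D(0,R_j)$ with $R_j\to 1.$ The factor $(\operatorname{Im}z)^k$ contributes $k(1-|\zeta|^2)^{-2}$ to $\Theta_{h_j}.$ The contribution of $e$ is $O(j^{-2})$ on compact subsets of $D.$ So Lemma \ref{normal} gives a bounded holomorphic map $h_\infty:D\to\mc T$ with
$$\Theta_{h_\infty}=\frac{k}{(1-|\zeta|^2)^2}.$$
The inequality in Lemma \ref{schwarz} forces $k=1.$ The equality case then says that $h_\infty$ is not bounded, a contradiction.

Thus $\partial\Omega$ is finite, and $\Omega=C\setminus\partial\Omega.$\\

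\noindent{\bf Step 3}\\
We show that $\partial\Omega$ is empty.

Suppose not, and take a coordinate disc $D\subset C$ centred at a point of $\partial\Omega,$ with $D\setminus\{0\}\subset\Omega.$ By Step 1, the map $t\mapsto e^{it}$ on the upper half-plane lifts to a map $\sigma$ with values in $N.$

The hyperbolic distance between $ij$ and $ij+2\pi$ tends to $0$ as $j\to\infty.$ Hence so does the Teichm\"uller distance between $h\sigma(ij)$ and $h\sigma(ij+2\pi).$ After passing to a subsequence and applying elements $\gamma_j\in\Gamma,$ both sequences converge to the same point of $\mc T.$ The two points have the same image under $\per,$ which is locally injective. So they are equal for large $j.$ Therefore the lifts $\sigma(t)$ and $\sigma(t+2\pi)$ agree at one point, hence everywhere.

We obtain a holomorphic map $f:D\setminus\{0\}\to\mc T$ with $\per\circ f=\nu.$ The function $\psi\circ f$ is subharmonic and negative, so it extends subharmonically across $0.$ On $0<|z|\leq 1/2$ it is at most its maximum on $|z|=1/2,$ which is negative. Thus $f$ maps this punctured disc into a compact subset of $T_{g,n}.$

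Let $x\in\mc T$ be a limit point of $f(z)$ as $z\to 0.$ Then $\nu(0)=\per(x)$ has positive area. This contradicts $0\in\partial\Omega.$\\

\noindent{\bf Step 4}\\
Now $N$ is a covering of the compact curve $C,$ and $A(v)>0$ everywhere. Fix a Euclidean norm $|\cdot|$ on $H.$ The function
$$\Phi=\varphi+\log|v|^2=u\circ h-\log\frac{A(v)}{|v|^2}$$
does not depend on the local lift $v,$ so it is defined on all of $N.$ It is bounded, by Lemma \ref{potential} c) and the compactness of $C.$

Choose finitely many coordinate discs $D(0,4)\subset C$ such that the corresponding unit discs cover $C.$ For $|z|\leq 1,$ consider the mean of $\log|v|^2$ on the circle of radius $1$ about $z,$ minus its value at $z.$ This difference is positive, because $\nu$ is not constant. By continuity and compactness it is at least some $c'>0$ in all the charts.

The charts are evenly covered, and $\varphi$ is subharmonic. So for every $p\in N$ there is $p'\in N$ with $\Phi(p')\geq\Phi(p)+c'.$ This is impossible for a bounded function, and the theorem is proved.\Qed

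\end{document}
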